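\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\PP{\mathbb P}\def\tg{\mathfrak t}\def\ii{\mathrm i}
\def\Gr{\mathrm{Gr}}\def\ev{\mathrm{ev}}\def\vir{\mathrm{vir}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\ch{\operatorname{ch}}\def\Sym{\operatorname{Sym}}
\def\diag{\operatorname{diag}}\def\tr{\operatorname{tr}}
\def\Lie{\operatorname{Lie}}
\def\cD{\mathcal D}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\cS{\mathcal S}\def\cW{\mathcal W}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}

\begin{document}

\title[Monodromy at all values of the equivariant parameters]
{Monodromy of the equivariant quantum differential equation at all values of
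the equivariant parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum differential equation, monodromy, resonance, equivariant
$K$-theory}
\subjclass[2010]{14N35, 53D45, 14D05}

\begin{abstract}
For any smooth semiprojective variety with a torus action and any value of the
equivariant parameters, resonant or not, we identify the solutions of the
quantum differential equation with a fibre of the equivariant $K$-theory with
supports in an attracting set. Suppose that the variety is Calabi--Yau and has
finitely many fixed points, and that quantum multiplication by divisors
converges and has simple spectrum. We show that the monodromy then acts on all
these $K$-groups by matrices of Laurent polynomials with integer coefficients.
For the cotangent bundle of a Grassmannian, this completes a theorem of Tarasov
and Varchenko, which excludes infinitely many hyperplanes of parameters.
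\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tarasov and Varchenko \cite{TV} labeled the solutions of the equivariant
quantum differential equation of $T^*\Gr(k,n)$ by classes in equivariant
$K$-theory and computed the monodromy in these terms. Their matrices are
Laurent polynomials with integer coefficients in the exponentials of the
equivariant parameters $z_1,\dots,z_n,h$. They describe the monodromy provided
that $z_a-z_b-h\notin\Z_{\le0}$ for all $a\ne b$. The proof uses hypergeometric
integrals specific to the Grassmannian. Here we remove the restriction on the
parameters. We also replace $T^*\Gr(k,n)$ by a large class of Calabi--Yau
varieties, which need not be symplectic or presented as quotients.

Let a torus $T$ act on a smooth semiprojective variety $X$, and let
$s\in\Lie T$ be a value of the equivariant parameters. Consider the set of
points of $X$ that have a limit under the backward flow of $\Re s$.
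Theorem~\ref{thm:sol} says that the space of solutions at $s$ is the fibre at
$\exp(2\pi\ii s)$ of the equivariant $K$-theory with supports in this set. It
holds for every $X$ and every $s$.

Theorem~\ref{thm:mon} concerns Calabi--Yau varieties with finitely many fixed
points for which quantum multiplication by divisors has simple spectrum. It says
that the monodromy preserves each of these $K$-groups over the integers. So
finitely many representations by integer Laurent matrices give the monodromy at
all values of the parameters. For $T^*\Gr(k,n)$ these representations are made
explicit in Theorem~\ref{thm:gr}. Proposition~\ref{prop:sharp} shows that the
supports are necessary: at a generic point of a hyperplane
$z_a-z_b-h\in\Z_{<0}$, the matrices of \cite{TV} do not give the monodromy, even
up to conjugation. Our main results are Theorems~\ref{thm:sol}, \ref{thm:mon},
and~\ref{thm:gr}.

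For quiver varieties, an action of the monodromy on $K$-theory is predicted by
the conjectures recorded in \cite[Section~1.6.2]{MO}. Okounkov and Pandharipande
\cite{OP2} proved Laurent polynomiality for the Hilbert scheme of the plane. Zhu
\cite{Zh} described the monodromy for quiver varieties of affine type $A$, and
Coates, Iritani, and Jiang \cite{CIJ} treated toric wall-crossings. Resonant
parameters were studied by Toledano Laredo and Walters \cite{TW} for the
trigonometric KZ connection. We claim no novelty for such special families at
generic parameters. The new points are the description at every value of the
parameters and the generality of $X$.

The proof of Theorem~\ref{thm:sol} adapts the localization formula for shift
operators \cite{OP2,BMO,MO,Ir} to fractional cocharacters and to classes with
supports. The proof of Theorem~\ref{thm:mon} uses asymptotics in the equivariant
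parameters, triangularity, and unitarity, as does \cite{OP2}. We combine them
with Givental's factorization of the fundamental solution \cite{Gi}, degree
conditions modeled on $K$-theoretic stable envelopes \cite{Ok}, and mutations of
Stokes data as in \cite{Du,GGI}.

Section~\ref{s:qde} introduces the equation and the $K$-groups.
Section~\ref{s:sol} states the two general theorems, and Section~\ref{s:gr}
applies them to the Grassmannian. They are proved in Sections~\ref{s:pf1}
and~\ref{s:pf2}.

\section{Equivariant quantum differential equation}\label{s:qde}

\subsection{Semiprojective varieties}
Let $T$ be a complex torus, $\tg=\Lie T$, and $\tg_\R$ the real span of the
cocharacters. For $s\in\tg$ and a weight $w$, write $t=\exp(2\pi\ii s)$ and
$t^w=e^{2\pi\ii w(s)}$. The representation ring $R(T)$ consists of the Laurent
polynomials in $t$ with integer coefficients.

Let $V,V_0$ be representations of $T$. Let $X\subset\PP(V)\times V_0$ be a smooth
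connected closed invariant subvariety of dimension $d$, and $\pi:X\to V_0$ the
projection. Call $\xi\in\tg_\R$ \emph{contracting} if all weights of $V_0$ are
positive on $\xi$. We assume that contracting vectors exist, and then call $X$
\emph{semiprojective}. The case $V_0=0$ is allowed.

Let $\cW$ consist of the weights of $V_0$ and the differences of the weights of
$V$. It contains all tangent weights at fixed points. Call $\xi$ \emph{generic}
if no nonzero element of $\cW$ vanishes on it.

We write $H_T(X)$ for the even equivariant cohomology with complex coefficients.
It is a free $\C[\tg]$-module, of rank $N$ say. A function of $s$ with values in
$H_T(X)$ is called holomorphic if its coordinates in a basis of this module are
holomorphic. Over $\C(\tg)$ we identify $H_T(X)$ with $\bigoplus_FH_T(F)$, where
$F$ runs over the components of $X^T$. An equivariant Chern root $w$ on $F$ is
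the sum of a weight and a nilpotent class, and $w(\xi)$ denotes the value of that
weight.

\subsection{The equation and its fundamental solution}
Fix equivariant nef line bundles $\cL_1,\dots,\cL_m$ whose product is ample, for
example an ample basis of the divisor classes. We may assume that $\cO(1)$ is a
power of this product. Set $D_i=c_1^T(\cL_i)$. Let $\nu_F(s)\in\C^m$ be the
vector of weights of the $\cL_i$ on $F$, and $a_F(s)$ the sum of its coordinates.
In the quantum product $*$, a curve with vector of degrees
$\beta\in\Z_{\ge0}^m$ is counted with weight $q^\beta$. The \emph{equivariant
quantum differential equation} is
\begin{equation}\label{qde}
q_i\frac{\partial f}{\partial q_i}+D_i*f=0,\qquad i=1,\dots,m.
\end{equation}

Define by virtual localization \cite{GP} the operator
\begin{equation}\label{L}
L(z)\alpha=\alpha+\sum_{\beta\ne0}q^\beta\,\ev_{1*}\Bigl(
\frac{\ev_2^*\alpha}{z-\psi_2}\cap[\overline M_{0,2}(X,\beta)]^{\vir}\Bigr),
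\qquad L=L(-1).
\end{equation}
Its coefficients are rational in $s,z$. Put $q^D=\exp(\sum D_i\log q_i)$. We use
two standard facts, see \cite[Section~1]{Gi} and \cite{Ir}:
\begin{equation}\label{Leq}
zq_i\frac{\partial}{\partial q_i}\bigl(L(z)q^{D/z}\bigr)=D_i*L(z)q^{D/z},
\qquad \bigl(L(-z)\alpha,L(z)\alpha'\bigr)=(\alpha,\alpha'),
\end{equation}
where $(\,,)$ is the Poincar\'e pairing. Let $A_k$ and $L_k$ be the parts of total
degree $k$ in $q$ of $\sum_iD_i*$ and of $L$. Then
\begin{equation}\label{rec}
kL_k+[A_0,L_k]=-\sum_{j<k}A_{k-j}L_j.
\end{equation}

\subsection{Equivariant $K$-theory with supports}
For $\xi\in\tg_\R$, set
\[
X_\xi=\{x\in X\mid \lim_{\tau\to-\infty}\exp(\tau\xi)x\text{ exists}\},\qquad
K(\xi)=K_T^0(X,X\setminus X_\xi).
\]
Here $K_T$ is topological $K$-theory with integer coefficients. The closed set
$X_\xi$ is the preimage under $\pi$ of the sum of the weight spaces with
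$w(\xi)\ge0$. Hence there are finitely many groups $K(\xi)$, and
$K(\xi)=K_T(X)$ if $\xi$ is contracting or zero. If $\kappa$ is generic and
contracting and $\varepsilon>0$ is small, then $\xi+\varepsilon\kappa$ is generic
and $X_{\xi+\varepsilon\kappa}=X_\xi$.

\begin{lem}\label{lem:BB}
Let $\xi$ be generic. Order the components $F$ so that $a_F(\xi)$ is
nondecreasing. Then $K(\xi)$ has a filtration with quotients $K_T(F)$, whose
$j$-th term vanishes on all components after the $j$-th. The restriction map
$K(\xi)\to\bigoplus_FK_T(F)$ is injective. Its diagonal blocks are the
multiplications by the $K$-theoretic Euler classes $\lambda_F$ of the parts of
$TX|_F$ with $w(\xi)<0$. The same holds in cohomology.
\end{lem}

\begin{proof}
The set $X_\xi$ is the union of the Bia{\l}ynicki-Birula cells $X_F$, which are
affine bundles over $F$. For $x\in X_F$, the number $-a_F(\xi)$ is a fixed
positive multiple of the lowest $\xi$-weight of a nonzero coordinate of $x$ in
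$V$. So the boundary of $X_F$ lies in cells with smaller $a_F(\xi)$. Remove the
cells one at a time. In each exact sequence of a triple, the Thom map from
$K_T^*(F)$ followed by restriction to $F$ is multiplication by $\lambda_F$, which
is injective. So these sequences break into short exact ones.
\end{proof}

In particular $K(\xi)\subset K_T(X)$ for every $\xi$. The $\C[T]$-module
$K(\xi)\otimes\C$ is free of rank $N$, and we denote by $K(\xi)_t$ its fibre at
$t\in T$. If $X^T$ is finite, then $K(\xi)$ is free over $R(T)$.

\section{Solutions of quantum differential equation}\label{s:sol}

\subsection{Solutions and $K$-theory}
Normalize the Chern character by $\ch\cL=e^{2\pi\ii c_1^T(\cL)}$ for line
bundles. Let $\Gamma_X=\prod\Gamma(1+w)$, the product over the Chern roots of
$TX$. On each $F$ these classes are meromorphic functions of $s$. For
$E\in K_T(X)$, consider the solution given by Iritani's Gamma-integral structure
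\cite{Ir},
\[
\Psi_E=L\,q^{-D}\,\Gamma_X\ch E.
\]

A series $L\bigl(\bigoplus_F\alpha_F\bigr)$ is a sum of terms labeled by pairs
$(\beta,F)$. Call $\beta-\nu_F(s_*)$ the \emph{exponent} of such a term at
$s_*\in\tg$. Call the series \emph{regular at $s_*$} if, for each exponent, the
finite sum of the terms with that exponent is holomorphic at $s_*$. If $\Psi_E$
is regular at $s_*$, its value there is a formal solution of \eqref{qde}: a series
in powers of $q$ whose coefficients are polynomials in $\log q$.

\begin{thm}\label{thm:sol}
Let $X$ be any smooth semiprojective variety and $s_*\in\tg$ any point. For every
$E\in K(\Re s_*)$, the series $\Psi_E$ is regular at $s_*$. If $E_1,\dots,E_N$ is
a basis of $K(\Re s_*)\otimes\C$, then the values of
$\Psi_{E_1},\dots,\Psi_{E_N}$ at $s_*$ form a fundamental system of solutions of
\eqref{qde}.
\end{thm}

The proof occupies Section~\ref{s:pf1}. For projective $X$, the theorem says that
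all $\Psi_E$ are regular everywhere and span the solutions at every point.

\subsection{Monodromy of solutions}
To speak of monodromy, assume that the matrices $D_i*$ converge on the product of
a polydisc with $\tg$ and extend holomorphically to $\Omega\times\tg$. Here
$\Omega$ is a domain in $(\C^\times)^m$, or a Riemann domain over it, that
contains the punctured polydisc.

Near any $s_*$, the operator on the left of \eqref{rec} has an inverse of norm
$O(1/k)$ for large $k$. So there is a nonzero polynomial $\delta(s)$ such that
the terms of $\delta\Psi_E$ are holomorphic near $s_*$ and their sum converges
normally for small $q$. If $\Psi_E$ is regular at $s_*$, each group of these terms
is divisible by $\delta$, hence so is the sum. Therefore Theorem~\ref{thm:sol}
holds for analytic solutions on the universal cover of $\Omega$.

For a loop $\gamma$ in $\Omega$, based near $q=0$, write the analytic continuation
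of $\Psi_E$ along $\gamma$ as $\Psi_{M_\gamma E}$. A priori, the operator
$M_\gamma$ on $K_T(X)$ has coefficients meromorphic in $s$.

\begin{thm}\label{thm:mon}
Assume that
\begin{enumerate}
\item[(a)] $c_1(X)=0$ in $H^2(X;\Q)$;
\item[(b)] $X^T$ is finite;
\item[(c)] the operators $D_i*$ have simple joint spectrum for generic $q,s$.
\end{enumerate}
Then every $M_\gamma$ is an $R(T)$-linear automorphism of $K_T(X)$ that preserves
all the submodules $K(\xi)$. For every $s\in\tg$, the map $E\mapsto\Psi_E$
identifies $K(\Re s)_t$ with the monodromy representation of \eqref{qde} at $s$.
In particular, in a basis of $K(\Re s)$ the monodromy at $s$ is given by matrices
of Laurent polynomials in $t=\exp(2\pi\ii s)$ with integer coefficients.
\end{thm}

The proof occupies Section~\ref{s:pf2}. We do not prove integrality without
conditions (b) and (c), and we do not lift $M_\gamma$ to derived categories.

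\begin{examples}
Condition (c) holds whenever the linear maps $\nu_p$, $p\in X^T$, are distinct, as
one sees at $q=0$. Thus (a)--(c) hold for $T^*(G/P)$ for all flag varieties
$G/P$, and there the quantum product is rational \cite{BMO,Su}. They hold for the
Hilbert schemes of $\C^2$ by \cite{OP1}. They also hold for semiprojective toric
Calabi--Yau manifolds and for the total spaces of the canonical bundles of $G/P$.
\end{examples}

\section{Cotangent bundle of a Grassmannian}\label{s:gr}

\subsection{Trigonometric weight functions}
Let $X=T^*\Gr(k,n)$ with $0<k<n$, and let $T=(\C^\times)^n\times\C^\times$. Write
$s=(z_1,\dots,z_n,h)$, $Z_a=e^{2\pi\ii z_a}$, and $H=e^{2\pi\ii h}$. A point of $X$
is a subspace $S\subset\C^n$ with a map $x:\C^n/S\to S$. The map $\pi$ sends it to
the $n\times n$ matrix $x$, whose entry $x_{ab}$ has weight $z_a-z_b-h$. The fixed
points are labeled by subsets $I=\{i_1<\dots<i_k\}$, partially ordered
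componentwise. Let $T_1,\dots,T_k$ be the $K$-theoretic Chern roots of the
tautological bundle $\cS$.

Given $s$, renumber the coordinates so that $\Re z_1\ge\dots\ge\Re z_n$, and set
\[
\phi(a)=\#\{b\mid\Re(z_a-z_b-h)<0\}.
\]
The function $\phi$ is nondecreasing, and $X_{\Re s}$ is given by the conditions
$x(\C^{\phi(a)})\subset\C^{a-1}$ for all $a$. With $\Sym$ denoting the sum over
permutations of $T_1,\dots,T_k$, define
\begin{equation}\label{W}
W_I^\phi=\Sym\prod_{j=1}^k
\frac{\prod_{b>i_j}(1-T_j/Z_b)\;\prod_{b\le\phi(i_j)}(1-HZ_b/T_j)}
{\prod_{l>j}(1-T_j/T_l)\;\prod_{l:\,i_l\le\phi(i_j)}(1-HT_l/T_j)}\,.
\end{equation}

\begin{prop}\label{prop:W}
The expressions $W_I^\phi$ define a basis of $K(\Re s)$ over $R(T)$. A class
$E\in K_T(X)$ lies in $K(\Re s)$ if and only if
\begin{equation}\label{div}
1-HZ_b/Z_a\ \text{ divides }\ E|_I\quad\text{whenever}\quad
a\in I,\ b\notin I,\ b\le\phi(a).
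\end{equation}
\end{prop}

\begin{proof}
In the bundle of full flags $S_1\subset\dots\subset S_k=S$ over $X$, consider the
smooth subvariety given by $S_j\subset\C^{i_j}$. Its structure sheaf has the class
$\prod_j\prod_{b>i_j}(1-T_j/Z_b)$, where $T_j=S_j/S_{j-1}$. Set
$l(j)=\#\{l\mid i_l\le\phi(i_j)\}$. On this subvariety, restriction to $S$ is a
surjection of vector bundles
\[
\frac{\operatorname{Hom}(\C^n,S)}
{\{y\mid y(\C^{\phi(i_j)})\subset S_{j-1}\text{ for all }j\}}
\longrightarrow
\frac{\operatorname{End}(S)}{\{y\mid y(S_{l(j)})\subset S_{j-1}\text{ for all }j\}}\,.
\]
The map $x$ gives a section of the kernel twisted by $H^{-1}$. Its zeros lie over
$X_{\Re s}$ because $\phi$ is nondecreasing. The push-forward to $X$ of its Koszul
complex is \eqref{W}. So $W_I^\phi\in K(\Re s)$. Moreover, $W^\phi_I|_J=0$ unless
$J\le I$, and
\[
W_I^\phi|_I=\prod_{a\in I,\ b\notin I,\ b>a}(1-Z_a/Z_b)
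\prod_{a\in I,\ b\notin I,\ b\le\phi(a)}(1-HZ_b/Z_a).
\]

Every $E\in K(\Re s)$ satisfies \eqref{div}, since the coordinate line $x_{ab}$ in
the cotangent fibre at $I$ meets $X_{\Re s}$ only at the origin.

Now let $E$ satisfy \eqref{div}, and take a maximal $I$ with $E|_I\ne0$. The
invariant curves that join $I$ to larger fixed points show that $E|_I$ is
divisible by the first product as well. So we can cancel $E|_I$ by subtracting a
multiple of $W_I^\phi$. By induction, $E$ lies in the span of the $W_I^\phi$.
\end{proof}

\subsection{Monodromy at all parameters}
Take $\cL_1=\det\cS^{*}$ and $q=e^{n\pi\ii}p$. The sign comes from the modified
quantum product of \cite{MO}. Then \eqref{qde} is equation (2.3) of \cite{TV},
with singular points $p=0,1,\infty$.

The transition map of \cite[(3.8)]{TV} is $(\tau E)|_J=\sum_I\tau_{JI}E|_I$, where
\begin{gather*}
\tau_{JI}=\frac{\Xi(HZ_J;Z_I)}{\prod_{i,j\in J,\ i\ne j}(1-HZ_i/Z_j)}\;
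\prod_{c\notin I}\frac{\prod_{j\in J}(1-Z_c/HZ_j)}{\prod_{i\in I}(1-Z_c/Z_i)}\,,\\
\Xi(T_1,\dots,T_k;Y_1,\dots,Y_k)=\Sym\prod_{i<j}
\frac{(1-HY_i/T_j)(1-Y_j/T_i)(1-HT_j/T_i)}{1-T_j/T_i}\,.
\end{gather*}
The function $\Xi$ is symmetric in $Y_1,\dots,Y_k$ by \cite[Lemma~3.1]{TV}.

The leading coefficient of the solution $\Psi^0_I$ of \cite[(4.9)]{TV} is
supported at $I$, where it equals
$(-1)^{k(n-k)}e^{n\pi\ii\sum_{a\in I}z_a}\,\Gamma_X|_I$. Hence
$\Psi_E=(-1)^{k(n-k)}(1-p)^{h\min(0,n-2k)}\Psi^0_E$. By
\cite[Theorems~4.9 and~4.10]{TV}, for generic $s$ the counterclockwise loops around
$0$ and around the segment $[0,1]$ therefore act by
\begin{equation}\label{mu}
\mu^0=\det\cS,\qquad\mu^\infty=H^{\min(k,n-k)}\,\tau^{-1}\circ\det\cS\circ\tau.
\end{equation}

\begin{thm}\label{thm:gr}
For every $(z_1,\dots,z_n,h)\in\C^{n+1}$, the functions $\Psi_{W_I^\phi}$ form a
basis of solutions of the quantum differential equation of $T^*\Gr(k,n)$. The
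operators \eqref{mu} have matrices over
$\Z[Z_1^{\pm1},\dots,Z_n^{\pm1},H^{\pm1}]$ in the basis $W_I^\phi$. The values of
these matrices at the given point are the monodromy matrices of this basis of
solutions.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:mon}, Proposition~\ref{prop:W}, and \eqref{mu}.
\end{proof}

\begin{prop}\label{prop:sharp}
Let $a\ne b$ and $l\in\Z_{>0}$. At a generic point $s$ of the hyperplane
$z_a-z_b-h=-l$, the monodromy representation is not isomorphic to $K_T(X)_t$ with
the operators \eqref{mu}.
\end{prop}

\begin{proof}
Call $I$ special if $a\in I$ and $b\notin I$. Put $\delta=1-HZ_b/Z_a$. Near $t$,
the module $K_T(X)$ has the basis of idempotents $1_I$. By \eqref{div}, a basis of
$K(\Re s)$ near $t$ is obtained by multiplying the special $1_I$ by $\delta$. On
both fibres $\mu^0$ is diagonal with distinct eigenvalues. In $K(\Re s)_t$ the sum
of the special eigenlines is invariant, being the image of $\delta K_T(X)$.

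Suppose that the corresponding subspace $B\subset K_T(X)_t$ is invariant too. By
\eqref{mu}, $\tau B$ is then spanned by some of the $1_J$. Let $I$ be special,
and list its elements with $a$ last. Let $J=I$ or $J=(I\setminus a)\cup b$. Since
$HZ_b=Z_a$, in both cases exactly one term of the symmetrization
$\Xi(HZ_J;Z_I)$ is nonzero, and the other factors of $\tau_{JI}$ are finite and
nonzero. So $\tau_{JI}\ne0$. The first case gives $\tau B\supset B$, hence
$\tau B=B$. The second case contradicts this.
\end{proof}

\section{Proof of Theorem \ref{thm:sol}}\label{s:pf1}

\subsection{Fractional shifts}
Put $\xi=\Re s_*$, and let $X'$ be the fixed locus of $\exp(2\pi\ii s_*)$. Apply to
the coordinates of $s_*$ a generic $\Q$-linear map $\C\to\Q$ that fixes $1$. This
gives a rational vector $\sigma$ such that, for all $w\in\cW$,
\begin{equation}\label{sigma}
w(\sigma)=w(s_*)\ \text{ if }\ w(s_*)\in\Z,\qquad
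w(\sigma)\notin\Z\ \text{ otherwise}.
\end{equation}
So $X'$ is also the fixed locus of $\exp(2\pi\ii\sigma)$, and $s_*-\sigma$ acts
trivially on $X'$. Let $\bar T$ be the quotient of $T$ that acts effectively on
$X'$. Then $s_*$ and $\sigma$ have the same image in $\Lie\bar T$, and this image
is a cocharacter.

For a class $\alpha$ on $X'$, let $\alpha_F^\sharp$ be its restriction to $F$ with
$s$ replaced by $s-\sigma$. For a Chern root $w$ of $TX|_F$, put
$d_w=\lfloor-w(\sigma)\rfloor$. Set
\[
G_F=q^{-\nu_F(\sigma)}\prod_w\frac{\Gamma(1+w)}{\Gamma(1+w+d_w)}\,.
\]

\begin{prop}\label{prop:reg}
For any $\alpha\in H_{\bar T}(X',X'\setminus X_\xi)$, the series
$L\bigl(\bigoplus_FG_F\,\alpha_F^\sharp\bigr)$ is regular at $s_*$.
\end{prop}

\begin{proof}
We express each group of terms as a proper push-forward from a space of maps
$x(u)$ for which $u^\sigma x(u)$ has a limit at $u=\infty$.

\emph{The target.}
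Choose $r>0$ such that $r\sigma$ is a cocharacter of $T$. Form the $X$-bundle
$\widetilde X\to\PP^1_v$ with fibre coordinates $x$ for $v\ne\infty$ and $y$ for
$v\ne0$, glued by $y=v^{r\sigma}x$. The group $\mu_r$ acts by
$(x,v)\mapsto(x,\zeta v)$. Let $\cY\to\PP^1_u$ be the $\mu_r$-fixed locus in the
Weil restriction of $\widetilde X$ along $u=v^r$. Thus, after any base change,
sections of $\cY$ are the $\mu_r$-equivariant sections of $\widetilde X$. The
variety $\cY$ is quasi-projective and smooth over $\PP^1_u$, because both
operations preserve these properties; see \cite[Section~7.6]{BLR} and
\cite[Section~3]{Ed}.

Over $u\ne\infty$ we have $\cY=X\times\C$. Evaluation of $y$ at $v=\infty$ maps the
fibre $\cY_\infty$ to $X'$. The torus $\hat T=T\times\C^\times$ acts on $\cY$ by
$(g,c)(x,u)=(gx,cu)$, and compatibly on $X'$ through $gc^\sigma\in\bar T$. Let $z$
be the equivariant parameter of $\C^\times$, and put $\hat s=(s_*,-1)$.

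\emph{The moduli space.}
Consider genus zero stable maps $C\to\cY$ with one marked point, of degree one over
$\PP^1_u$, such that $C\to\PP^1_u$ is an isomorphism near $\infty$. This is an open
condition. Let $\cM$ be a connected component of the stack of such maps. It is of
finite type, has a virtual class, and has an equivariant evaluation
$\ev_\infty:\cM\to X'$.

Let $\cZ\subset\cM$ be the closed substack where the marked point lies over $u=0$
and $\ev_\infty\in X_\xi$. Evaluation at the marked point gives $\ev_0:\cZ\to X$.
Cap $[\cM]^{\vir}$ with $\ev_\infty^*\alpha$ and with the pull-back, at the marked
point, of the class of $0\in\PP^1_u$. Keeping the supports, we get a class $\omega$
in the $\hat T$-equivariant Borel--Moore homology of $\cZ$.

\emph{Properness.}
We claim that $\ev_0$ is proper on the fixed locus $\cZ^{\hat s}$ of $\hat s$. A
map in $\cZ^{\hat s}$ has vertical components only over $u=0$. Its horizontal
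component satisfies $x(e^{-\tau}u)=\exp(\tau s_*)x(u)$ for $\tau\in\C$. Taking
$\tau=2\pi\ii$ gives $x(u)\in X'$. Hence $x(u)=u^{-\sigma}y$, where
$y\in X'\cap X_\xi$ is the value of $\ev_\infty$.

The weights $w$ occurring in $\pi(y)$ satisfy $w(s_*)\in\Z$, so
$w(\sigma)=w(\xi)\ge0$. Since $x(u)$ has a limit at $u=0$, they satisfy
$w(\sigma)=0$. Therefore over $u\ne\infty$ the whole curve lies in the fibre of
$\pi$ through $y$.

Take a one-parameter family in $\cZ^{\hat s}$ along which $\ev_0$ converges. Then
$y$ converges, as $\pi$ is proper. Form the stable limit in a projective
completion of $\cY$ over $\PP^1_u$. Its image lies in the closure of the images of
the family. So over $u\ne0$ it is the section defined by $\lim y$, and over
$u\ne\infty$ it lies in a fibre of $\pi$. Thus the limit maps to $\cY$ and has no
vertical component over $\infty$. It belongs to $\cZ^{\hat s}$, which proves the
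claim.

By the localization theorem, $\omega$ comes from $\cZ^{\hat s}$ after inverting
polynomials that do not vanish at $\hat s$. Hence $\ev_{0*}\omega$ is defined and
has no pole at $\hat s$. It can be computed on the $\hat T$-fixed locus by the
virtual localization formula.

\emph{Localization.}
A $\hat T$-fixed map in $\cZ$ consists of a constant section $x\in F$ and possibly
a $T$-fixed map from $\overline M_{0,2}(X,\beta)$, attached over $u=0$ at its second
marked point. The summand of the normal bundle of the section that corresponds to
$w$ is $\cO(d_w)$. Indeed, its sections are the polynomials in $u$ of degree at
most $-w(\sigma)$. At $z=-1$ the coefficient of $u^j$ has weight $w+j$. So for
each $w$ of nonzero weight, the Euler class of $H^0-H^1$ is
$\Gamma(1+w+d_w)/\Gamma(w)$.

If $\beta\ne0$, the virtual tangent space of $\cM$ is the sum of the following:
that of $\overline M_{0,2}(X,\beta)$; the space $H^0-H^1$ of the normal bundle,
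minus $T_xX$; the motion of the node along $\PP^1_u$, of weight $z$; and the
smoothing of the node, of weight $z-\psi_2$. The last three have no fixed part.
The class of $0\in\PP^1_u$ cancels the factor $z$. So at $z=-1$ the maps of type
$(\beta,F)$ contribute the coefficient of $q^\beta$ in $L$, applied to
\[
\alpha_F^\sharp\prod_w\frac{\Gamma(1+w)}{\Gamma(1+w+d_w)}\,.
\]
The same is true for $\beta=0$. There the factor $z$ comes from the motion of the
marked point, and the product of the $w$ comes from the push-forward from $F$.

It remains to compare exponents. Pull a stable map back to $\PP^1_v$, take its
degrees with respect to the bundles on $\widetilde X$ induced by the $\cL_i$, and
divide by $r$. The result is constant on $\cM$ and equals $\beta-\nu_F(\sigma)$ on
maps of type $(\beta,F)$. Also $\nu_F(s_*-\sigma)$ depends only on the connected
component of $X'$ containing $F$. So the exponent $\beta-\nu_F(s_*)$ is constant
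on $\cM$. Each group of terms is therefore a finite sum of classes
$\ev_{0*}\omega|_{z=-1}$ multiplied by fixed powers of $q$.
\end{proof}

\subsection{Regularity of solutions}
Regularity can be tested, for each fixed $\log q$, in the completed local ring
$\hat\cO$ of $s_*$. So Proposition~\ref{prop:reg} extends by linearity to
$\alpha\in H_{\bar T}(X',X'\setminus X_\xi)\otimes\hat\cO$, where
$H_{\bar T}(\mathrm{pt})$ acts on $\hat\cO$ by evaluation at $s-\sigma$. Since
$s_*-\sigma$ maps to $0\in\Lie\bar T$, series of classes of increasing degree
converge in this module. It suffices to find such an $\alpha$ with
\[
\alpha_F^\sharp=\ch E|_F\cdot q^{\nu_F(\sigma)}q^{-D}|_F\cdot\prod_w\Gamma(1+w+d_w)
\quad\text{for all }F.
\]

On $X'$, any $T$-equivariant bundle, or $K$-class with supports, is a sum of terms
$t^\mu B$, where $\mu$ is a weight and $B$ is $\bar T$-equivariant. A Chern root $y$
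of $B|_F$ satisfies $y=y^\sharp+y(\sigma)$ with $y(\sigma)\in\Z$. We apply this to
the three factors.

First, $\ch(t^\mu B)|_F=t^\mu(\ch B)^\sharp_F$. So the first factor comes from a
class with supports in $X'\cap X_\xi$. Second, if $\cL_i=t^\mu B$ on a component of
$X'$, then $D_i|_F-\nu_{F,i}(\sigma)=\mu(s-\sigma)+y^\sharp$. So the second factor
comes from a class on $X'$. Third, for a summand $t^\mu B$ of $TX$ we have
\[
w+d_w=\mu(s)+\lfloor-\mu(\sigma)\rfloor+y^\sharp.
\]
At $s=s_*$ the scalar part equals $w(s_*)+d_w$, which is zero or not an integer by
\eqref{sigma}. So the third factor comes from a product of characteristic classes
of the bundles $B$ with coefficients in $\hat\cO$. Hence $\Psi_E$ is regular at
$s_*$.

\subsection{Determinant formula}
Let $\kappa$ be generic and contracting, and put $\xi'=\xi+\varepsilon\kappa$.
Apply Lemma~\ref{lem:BB} to $K(\xi')=K(\xi)$, and to $H_T(X)$ with the vector
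$\kappa$. It shows that the determinant of $\Psi_{E_1},\dots,\Psi_{E_N}$ in a basis
of $H_T(X)$ equals, up to a unit of $\C[T]$,
\[
\det L\cdot\det q^{-D}\cdot\prod_F\Biggl(
\frac{\prod_w\Gamma(1+w(s))\,\prod_{w(\xi')<0}(1-t^{-w})}
{\prod_{w(\kappa)<0}w(s)}\Biggr)^{\dim H^{\mathrm{even}}(F)}.
\]
Here $w$ runs over the normal weights of $F$ with multiplicities. By Liouville's
formula, $\det L=1+O(q)$ has coefficients polynomial in $s$. The second factor is
an exponential.

The last factor is holomorphic and nonzero at $s_*$. Indeed, if
$w(s_*)\in\Z_{<0}$, then $w(\xi')<0$, and $1-t^{-w}$ cancels the pole of the Gamma
function. If $w(s_*)\in\Z_{>0}$, the factor $1-t^{-w}$ is absent. If $w(s_*)=0$,
the factors $1-t^{-w}$ and $w(s)$ are both present or both absent. The other
weights give no zeros or poles. So the determinant has a nonzero value at $s_*$,
and Theorem~\ref{thm:sol} follows.\qed

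\section{Proof of Theorem \ref{thm:mon}}\label{s:pf2}

We find an integral basis of $K_T(X)$ whose solutions have purely exponential
growth in a half-plane of equivariant parameters. We carry such bases along
$\gamma$ by integral mutations, and then compare the bases at its two ends.

\subsection{Asymptotics in the equivariant parameters}
Use the restrictions to the fixed points $p$ as coordinates on $H_T(X)$. By (a), the
sum $c=c(s)$ of the tangent weights at $p$ does not depend on $p$. Also, the
matrices $D_i*$ are homogeneous of degree one in $s$, their traces are linear in
$s$, and $L(z)$ is homogeneous of degree zero in $s,z$.

Fix a generic contracting cocharacter $\xi$ such that (c) holds at $s=\xi$ and no
nonzero form $a_p-a_{p'}$ vanishes at $\xi$. Put
\[
s=\rho\,\xi+s_0,\qquad\rho\in\C,
\]
where $s_0$ lies in a small ball centered at $0$. Choose $n_0>0$ divisible by all
nonzero integers $w(\xi)$, $w\in\cW$, and $(a_p-a_{p'})(\xi)$. Let $\cD$ be the
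$\rho$-plane with the discs of radius $1/(4n_0)$ around the points of
$n_0^{-1}\Z$ removed. For $\rho\in\cD$, the tangent weights and the nonzero forms
$a_p-a_{p'}$ stay at a fixed positive distance from $\Z$.

Call a function \emph{moderate} on a set of values of $\rho$ if, for each $s_0$, it
is bounded there by a power of $|\rho|$ for large $|\rho|$.

\begin{lem}\label{lem:R}
There are functions $\tilde u_p(q)$, holomorphic near $0$ and vanishing at $0$,
such that the joint eigenvalues of the $D_i*$ at $s=\xi$ are
$\nu_{p,i}(\xi)+q_i\,\partial\tilde u_p/\partial q_i$. The matrix
$R=L\diag(e^{\rho\tilde u_p})$ is bounded for $\rho\in\cD$ and small $q$.
\end{lem}

\begin{proof}
We first recall Givental's formal statement \cite{Gi}: the $p$-th column of $L(z)$
is $e^{\tilde u_p/z}$ times a series whose coefficients have no pole along $z=0$,
for some $\tilde u_p\in\C(\tg)[[q]]$ without constant term.

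To see this, consider in \eqref{L} the fixed maps whose second marked point lies
on a subcurve contracted to $p$. The unmarked branches attached to this subcurve
contribute a series $g(\psi)$. The branch leading to the first marked point, or
that point itself, contributes a series $f(\psi)$. The two-point formula for the
theory of a point reads
\[
\sum_{n\ge1}\frac1{n!}\int_{\overline M_{0,n+2}}
\frac{\psi_1^{\,j}}{z-\psi_2}\prod_{l=3}^{n+2}g(\psi_l)
=\frac1z\int_0^{\tilde u_p}\frac{x^j}{j!}\,e^{x/z}dx
=e^{\tilde u_p/z}\sum_{l\le j}\frac{(-z)^{j-l}\tilde u_p^{\,l}}{l!}-(-z)^j,
\]
where $\tilde u_p=\sum_n\frac1{n!}\int\prod_lg(\psi_l)$. The last terms add up to
$-f(-z)$. The remaining fixed maps and the degree zero term contribute $f(-z)$.
This proves the formal statement.

By \eqref{rec}, the denominators in $L(z)$ are products of tangent weights and
forms $kz+a_p-a_{p'}$. Since
$\tilde u_p=\operatorname{Res}_{z=0}\log L(z)_{pp}$, the coefficients of
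$\tilde u_p$ and of $L(z)\diag(e^{-\tilde u_p/z})$ are regular at $(s,z)=(\xi,0)$.
From now on $\tilde u_p$ denotes the value at $s=\xi$. Setting $z=0$ in
\eqref{Leq} gives the claim on eigenvalues. The eigenvalues are formal roots of
monic polynomials with convergent coefficients, so $\tilde u_p$ converges. By
homogeneity, the part $R_k$ of $R$ of degree $k$ in $q$ is rational in $\rho$ and
bounded at $\rho=\infty$. Its poles lie in $|\rho|\le k+1$.

Take supremum norms over a small polydisc, and let $\rho\in\cD$. Then
$\|A_k\|\le C|\rho|$ for all $k$. For given $p,p'$, the $j$-th smallest of the
numbers $|l+a_{p'}(s)-a_p(s)|$, $l\ge1$, is at least $\varepsilon j$. So \eqref{rec}
gives
\[
\sum_{j\le k}\|L_j\|\le\prod_{j=1}^k\Bigl(1+\frac{C'|\rho|}{j}\Bigr)^{N^2}
\le C_1^{\,k+|\rho|},\qquad\text{hence}\qquad\|R_k\|\le C_2^{\,k+|\rho|}.
\]
Apply the maximum principle to $R_k$ outside the circle $|\rho|=k+1+1/(2n_0)$,
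which lies in $\cD$. We get $\|R_k\|\le C_3^{\,k+1}$ on all of $\cD$. So $R$ is
bounded on a smaller polydisc.
\end{proof}

Recall that $\lambda_p=\prod_{w(\xi)<0}(1-t^{-w})$. By the reflection and Stirling
formulae, there are constants $g_p$ such that
\begin{equation}\label{stir}
\bigl(\rho^{-c}\,e^{-\rho g_p}\,\lambda_p\,\Gamma_X|_p\bigr)^{\pm1}
\quad\text{are moderate on every sector }|\arg\rho|\le\pi-\varepsilon.
\end{equation}
Set
\[
u_p=\sum_i\nu_{p,i}(\xi)\log q_i+\tilde u_p-g_p,\qquad U=\diag(u_p).
\]
Remove from $\Omega$ the analytic subset where the joint spectrum at $s=\xi$ is not
simple, and pass to the universal cover. The functions $u_p$ and $\Psi_E$ extend
to it. By (c), the differences $u_p-u_{p'}$, $p\ne p'$, are not constant. Removing
the hypersurfaces $u_p-u_{p'}\in2\pi\ii\Z$ leaves a connected manifold $\Omega'$.

\subsection{Good bases}
By a \emph{basis} we now mean an $R(T)$-basis $(E_p)$ of $K_T(X)$ with
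$\det(E_p|_{p'})=\prod\lambda_p$. Let $Y(\rho,s_0)$ be the matrix with columns
$\rho^{-c-d/2}e^{\rho u_p}\Psi_{E_p}$. It is holomorphic for large $|\rho|$ in the
sectors \eqref{stir}. Near the positive real axis this follows from
Theorem~\ref{thm:sol}, because $\Re s$ is contracting there. By \eqref{stir} and
Liouville's formula, $(\det Y)^{\pm1}$ are moderate in these sectors for all
$q\in\Omega'$.

Let a bar denote the substitution $t\mapsto t^{-1}$. For a matrix $A$, put
$A^\dagger=\bar A^{\mathsf T}$ and $A^U=e^{-\rho U}Ae^{\rho U}$. Let $\eta$ be the
diagonal matrix of the Poincar\'e pairing, and let
\[
\chi(E,E')=\sum_p\frac{\overline{E|_p}\;E'|_p}{\prod_w(1-t^{-w})}
\]
be the Euler form. By \eqref{Leq}, homogeneity, and the reflection formula,
\begin{equation}\label{unit}
\Psi_E(-s)^{\mathsf T}\eta(s)\,\Psi_{E'}(s)=(2\pi\ii)^de^{-\pi\ii c}\chi(E,E').
\end{equation}
We also write $\chi$ for the Gram matrix of the basis. It satisfies
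$\chi^\dagger=(-1)^dt^{-c}\chi$. Put
$Y_-=(2\pi/\rho)^d\bigl(Y(-\rho,-s_0)^{\mathsf T}\eta(s)\bigr)^{-1}$. Then
\eqref{unit} becomes
\begin{equation}\label{jump}
Y=Y_-\,\chi^U\quad\text{for }\Im\rho<0,\qquad
Y=Y_-\,(\chi^\dagger)^U\quad\text{for }\Im\rho>0.
\end{equation}

For $b\in\R$, let $\Pi_b$ be the half-plane $\Re\rho+b\Im\rho\ge0$, bounded by the
rays $\pm\R_{\ge0}(b-\ii)$. Set
\[
\theta_p=(\Im u_p+b\Re u_p)/2\pi.
\]
Call $b$ \emph{critical} at $q$ if $\theta_p-\theta_{p'}\in\Z$ for some $p\ne p'$.
For $q\in\Omega'$ the critical values form a discrete set.

Put $\deg t^w=w(\xi)$. The entries of our matrices lie in $R(T)$ with the elements
$1-t^w$ inverted for the tangent weights $w$. They expand in descending degree,
with homogeneous components in $R(T)$, and $\deg$ denotes the top degree. Call a
matrix $A$ \emph{$b$-small} if $\deg A_{pp'}<\theta_p-\theta_{p'}$ for all $p,p'$.
Sums and products of $b$-small matrices are $b$-small.

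For $\rho=y(b-\ii)$, $y\to+\infty$, the $(p,p')$ entry of $A^U$ is
$O\bigl(\exp(2\pi y(\deg A_{pp'}-\theta_p+\theta_{p'}))\bigr)$, locally uniformly
in $b$. So if $A$ is $b$-small, then $A^U$ decays exponentially in a narrow sector
around this ray, and $(A^\dagger)^U$ does so around the opposite ray.

For noncritical $b$, call a basis \emph{good} for $(q,b)$ if $\chi-1$ is $b$-small
and $Y$ is moderate on $\Pi_b$. Then $Y^{-1}$ is moderate on $\Pi_b$, and $Y_-$ is
moderate on $-\Pi_b$.

\begin{lem}\label{lem:start}
Good bases for $(q,0)$ exist for all $q$ in a nonempty open subset of $\Omega'$.
\end{lem}

\begin{proof}
Take the $q_i$ small and of about equal size. Then $\Re u_{p'}>\Re u_p$ whenever
$a_{p'}(\xi)<a_p(\xi)$. Require also that $b=0$ is not critical.

Lemma~\ref{lem:BB} gives a basis with $E_p|_p=\lambda_p$ and with $E_p|_{p'}=0$
unless $p'=p$ or $a_{p'}(\xi)<a_p(\xi)$. The lowest term of $\lambda_{p'}$ is $1$,
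and its highest term is a monomial with coefficient $\pm1$. So division with
remainder by $\lambda_{p'}$ is possible in $R(T)$. Subtract from $E_p$ multiples of
the $E_{p'}$, in order of decreasing $a_{p'}(\xi)$, so that for $p'\ne p$ all
monomials of $E_p|_{p'}$ have degree in the open interval
\[
(\theta_{p'}-\theta_p,\ \theta_{p'}-\theta_p+\deg\lambda_{p'}).
\]

Put $A_{p'p}=E_p|_{p'}/\lambda_{p'}$. Then $A-1$ and $A^\dagger-1$ are $0$-small.
We have
\begin{equation}\label{LDU}
\chi=A^\dagger\Lambda A,\qquad
\Lambda=\diag\Bigl(\prod_{w(\xi)<0}(1-t^w)\Big/\prod_{w(\xi)>0}(1-t^{-w})\Bigr),
\end{equation}
and $\Lambda-1$ has negative degree. So $\chi-1$ is $0$-small.

The degree bounds and the inequalities $\Re u_{p'}>\Re u_p$ show that $A^U$ is
bounded on $\cD\cap\Pi_0$. By \eqref{stir}, $Y$ is the product of $R$, a moderate
diagonal matrix, and $A^U$. So $Y$ is moderate on $\cD\cap\Pi_0$ by
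Lemma~\ref{lem:R}. The maximum principle extends the bound to the removed discs.
\end{proof}

\subsection{Mutations and analytic continuation}

\begin{lem}\label{lem:mut}
Let $q\in\Omega'$. If a good basis for $(q,b)$ exists for one noncritical $b$, then
one exists for every noncritical $b$.
\end{lem}

\begin{proof}
Decrease $b$, and let $b_*$ be the first critical value, if there is one. Until
$b_*$ is reached, $\chi-1$ stays small. So $\chi^U$ is bounded in the closed sector
swept out by the lower boundary ray. By \eqref{jump} the basis stays good, and $Y$
is moderate on $\Pi_{b_*}$. It remains to cross $b_*$.

Let $\chi^0_{pp'}$ be the component of $\chi_{pp'}$ of degree
$\theta_p-\theta_{p'}$ at $b_*$. Then $\chi^0_{pp}=1$. If $p\ne p'$ and
$\chi^0_{pp'}\ne0$, then $\theta_p-\theta_{p'}$ is an increasing function of $b$,
that is, $\Re u_p>\Re u_{p'}$. Thus $\chi^0$ is unitriangular over $R(T)$. The
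matrix $C=(\chi^0)^{-1}$ has the same triangularity and homogeneity.

Change the basis by $C$. This replaces $\chi$ by $C^\dagger\chi C$ and $Y$ by
$YC^U$. Let $b'$ be slightly less than $b_*$. The matrix $\chi C-1$ is $b_*$-small,
hence $b'$-small. The matrix $C^\dagger-1$ is $b'$-small, because it has the
opposite triangularity. So $C^\dagger\chi C-1$ is $b'$-small.

An off-diagonal entry of $C^U$ is an exponential function of $\rho$. It has
constant modulus on the boundary of $\Pi_{b_*}$ and decays along the positive real
axis. So $YC^U$ is moderate on $\Pi_{b_*}$. On $\Pi_{b'}\setminus\Pi_{b_*}$ it equals
$Y_-(\chi C)^U$, which is moderate too. The new basis is good for $(q,b')$.

To increase $b$, use the upper ray and the second relation \eqref{jump}. Now
$\chi^0$ has the opposite triangularity, and we take
$C=((\chi^0)^\dagger)^{-1}$. Again $C^U$ is bounded on $\Pi_{b_*}$. For $b'$
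slightly greater than $b_*$, the matrices $C^\dagger\chi-1$ and $C-1$ are
$b'$-small, and $YC^U=Y_-((C^\dagger\chi)^\dagger)^U$ on
$\Pi_{b'}\setminus\Pi_{b_*}$. So the new basis is good.
\end{proof}

\begin{lem}\label{lem:cont}
Let $B\subset\Omega'$ be a coordinate ball, and let $b$ be noncritical on its
closure. If good bases exist on a nonempty open subset of $B$, then a single basis
is good for $(q,b)$ for all $q\in B$.
\end{lem}

\begin{proof}
There are countably many bases. So by Lemma~\ref{lem:mut}, one of them is good for
$(q,b)$ for all $q$ in a set $B'\subset B$ of positive outer measure. Its matrix
$\chi-1$ is $b$-small on all of $B$.

Fix $s_0$, and let $J$ be the jump matrix in \eqref{jump}. Then
$J=1+O(e^{-\varepsilon|\rho|})$ in narrow sectors around the two boundary rays,
uniformly on $B$. Let $\Sigma$ be the part of $\partial\Pi_b$ with
$|\rho|\ge\rho_0$. Let $\mathcal C$ be the Cauchy integral over $\Sigma$, and
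$\mathcal C_-$ its boundary value from $-\Pi_b$, which has norm at most one on
$L^2(\Sigma)$. For large $\rho_0$ the Neumann series solves
$\mu=1+\mathcal C_-(\mu(J-1))$. The boundary values of $P=1+\mathcal C(\mu(J-1))$
satisfy $P_+=P_-J$. The matrix $P$ is holomorphic in $q$ and tends to $1$ as
$\rho\to\infty$. The limit is uniform up to $\Sigma$, since $J$ is analytic and the
contour can be moved.

By \eqref{jump}, the functions $YP^{-1}$ on $\Pi_b$ and $Y_-P^{-1}$ on $-\Pi_b$ glue
to a function $\Phi$, holomorphic for large $|\rho|$ and $q\in B$. For $q\in B'$ it
has at most a pole at $\rho=\infty$. The order of the pole is bounded on a subset
of positive outer measure. The higher Laurent coefficients of $\Phi$ are
holomorphic in $q$ and vanish on this subset, so they vanish on $B$. Hence
$Y=\Phi P$ is moderate on $\Pi_b$ for all $q\in B$.
\end{proof}

The interior of the set of points that admit a good basis is nonempty by
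Lemma~\ref{lem:start} and closed by Lemma~\ref{lem:cont}. So it is all of
$\Omega'$.

\subsection{Integrality}
Deform $\gamma$ so that it lifts to a path in $\Omega'$ starting in the open set of
Lemma~\ref{lem:start}, with $b=0$ noncritical at both ends. Let $(E_p)$ be the basis
from that lemma; it is good near the initial point. Let $(E'_p)$ be a basis good
near the end point, and mark the data there by primes. The operators $D_i*$ are
single-valued on $\Omega$, so after renumbering, $u'_p-u_p$ is constant.

Write $M_\gamma E'_p=\sum_{p'}f_{p'p}(s)E_{p'}$. The matrix $f$ is meromorphic in
$s$ and independent of $q$. By Theorem~\ref{thm:sol}, it is holomorphic and
invertible where $\Re s$ is contracting.

\emph{The matrix $f$ is diagonal.}
The matrix $Y^{-1}Y'=e^{-\rho U}fe^{\rho U'}$ is moderate on $\Pi_0$ for all $q$ in
an open set. For $p\ne p'$ the values of $u'_p-u_{p'}$ fill an open subset of $\C$.
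Move this value by $\pm\varepsilon$ and $\pm\ii\varepsilon$. It follows that the
$(p',p)$ entry is $O(e^{-\varepsilon'|\rho|})$ on the closed half-plane
$\Re\rho\ge\rho_0$. Such a holomorphic function vanishes by Carlson's theorem
\cite[Section~5.8]{Ti}. So $f=\diag(f_p)$.

\emph{The ratios $f_{p'}/f_p$ are monomials.}
Relation \eqref{unit} persists under analytic continuation, so
\begin{equation}\label{ff}
\chi'_{pp'}=f_p(-s)f_{p'}(s)\,\chi_{pp'}.
\end{equation}
If $\chi_{pp'}\ne0$, then
$f_{p'}/f_p=\chi'_{pp'}\chi_{pp}/(\chi_{pp'}\chi'_{pp})$ is a rational function of
$t$. Every $t\in T$ equals $\exp(2\pi\ii s)$ with $\Re s$ contracting. So this
function has no zeros or poles on $T$, and it is a constant multiple of a
character.

The graph of pairs with $\chi_{pp'}\ne0$ is connected. Otherwise $\chi$ would be
block diagonal, and so would $A$, by uniqueness of the triangular factorization
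\eqref{LDU}. Expanding $1$ in the basis $(E_p)$ would then give a class equal to $1$
at some fixed points and to $0$ at the others. This is impossible, as the rank of a
class is constant on $X$.

\emph{The constants are signs.}
By Liouville's formula, $\prod f_p=\pm\det M_\gamma$ is, up to sign, the
exponential of a linear form. Therefore $f_p=\epsilon_p\,t^{w_p}e^{\ell(s)}$ with
constants $\epsilon_p$, weights $w_p$, and a single linear form $\ell$. By
\eqref{ff}, $\epsilon_p^2=\chi'_{pp}/\chi_{pp}$. Both $\chi_{pp}$ and $\chi'_{pp}$
have leading term $1$, so $\epsilon_p=\pm1$. Thus $M_\gamma=e^\ell M$, where $M$ is
an $R(T)$-linear automorphism of $K_T(X)$.

\emph{The factor $e^\ell$ is a character.}
By Theorem~\ref{thm:sol}, each $\Psi_E$ is holomorphic at $s=0$, so it expands by
degree in $H_T(X)$. The operator $D_i*$ raises the complex degree by one, and
$D_i*1=D_i$. Hence \eqref{qde} and the behavior as $q\to0$ give, on the whole
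universal cover of $\Omega$,
\[
\Psi_E=\operatorname{rk}E\cdot\Bigl(1+\Gamma'(1)\,c-\sum_iD_i\log q_i\Bigr)
+2\pi\ii\,c_1^T(E)+\text{terms of degree at least two}.
\]
Along $\gamma$, each $\log q_i$ changes by $2\pi\ii n_i$ with $n_i\in\Z$. Compare
the continuation of $\Psi_{\cO}$ with $e^\ell\Psi_{M\cO}$. We get
$\operatorname{rk}M\cO=1$ and
$\ell=-2\pi\ii\bigl(c_1^T(M\cO)+\sum n_iD_i\bigr)$. Restriction to a fixed point
shows that $e^\ell$ is a character. So $M_\gamma$ is an $R(T)$-linear automorphism
of $K_T(X)$.

\subsection{Supports}
Let $\xi_1\in\tg_\R$ be arbitrary. By Lemma~\ref{lem:BB}, the entries of $M_\gamma$
in a basis of $K(\xi_1)$ lie in $\delta^{-1}R(T)$, where $\delta$ is a product of
factors $1-t^{-w}$. The vectors $\xi_2$ with $X_{\xi_2}=X_{\xi_1}$ form a cone with
nonempty interior. So every $t\in T$ equals $\exp(2\pi\ii s)$ for some $s$ with
$K(\Re s)=K(\xi_1)$. By Theorem~\ref{thm:sol}, the entries have no pole at $t$.
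Thus they lie in $\C[T]\cap\delta^{-1}R(T)$, which equals $R(T)$ by Gauss's lemma.

The same applies to $\gamma^{-1}$, so $M_\gamma K(\xi_1)=K(\xi_1)$. Finally,
evaluate the identity defining $M_\gamma$ at any $s$, for $E\in K(\Re s)$. By
Theorem~\ref{thm:sol}, this identifies $K(\Re s)_t$ with the monodromy
representation at $s$, and Theorem~\ref{thm:mon} follows.\qed

\end{document}
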